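\documentclass[a4paper,USenglish]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{a4wide}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\usepackage[capitalize,noabbrev]{cleveref}

\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\prob}{\textsc{Shortest-Path Euclidean Reweighting}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{How to Make Shortest-Path Metrics Euclidean\\ by Guessing Edge Loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the shortest-path metric of a weighted graph on $n$ vertices be realized
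by points in~$\Rbb^d$ once $k$ of its edges receive new weights?
Bentert, Fomin, Golovach, and Ramanujan showed that
$2^{\bigoh(k^2)}n^{\bigoh(k)}$ arithmetic operations suffice to answer this
question, whatever the value of~$d$. To predict the shortest paths under the
unknown weights, they enumerate the faces of an arrangement of up to
$4^kn^2$ hyperplanes.

We give a simpler proof. It is enough to guess \emph{how many} shortest paths
use each edited edge. One run of Dijkstra's algorithm then recovers shortest
paths for all vertex pairs, and correctness follows by comparing two sums.
The running time drops to~$n^{\bigoh(k)}$, and for rational input we obtain
exact new weights with $n^{\bigoh(k)}\poly(L)$ bit operations, where $L$ is
the encoding length. The argument also removes the factor $2^{\bigoh(k^2)}$
for metric classes given by local polynomial tests.
\end{abstract}

\section{Introduction}\label{sec:intro}

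When distances are measured for only some pairs of objects, the remaining
ones are commonly estimated by shortest paths. A few faulty measurements can
then distort many of the estimates, and the outcome may fit no point set in
Euclidean space. With molecular conformation and sensor localization in mind,
Bentert, Fomin, Golovach, and Ramanujan~\cite{BFGR26} introduced the following
repair problem.

\begin{tcolorbox}[enhanced,colback=white,colframe=black,boxrule=0.5pt,
  arc=3pt,left=2mm,right=2mm,top=1.5mm,bottom=1.5mm]
\noindent\textbf{\prob{}}

\smallskip
\noindent\textit{Input.} Integers $k\ge0$ and $d\ge1$, and a connected graph
$G=(V,E)$ with weights $w\colon E\to\Rbb_{>0}$.

\smallskip
\noindent\textit{Question.} Can we give new positive real weights to at most
$k$ edges and choose points $p_v\in\Rbb^d$, $v\in V$, so that
$\|p_u-p_v\|_2$ is the new shortest-path distance between $u$ and $v$ for all
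$u,v\in V$?
\end{tcolorbox}

The difficulty is a circular dependence. To write down conditions on the new
weights we need to know which paths are shortest, and this depends on the new
weights.

\subsection{Our results}

We give a short proof of the main theorem of~\cite{BFGR26}, with a better
bound. Let $n=|V|$, and for rational input let $L\ge2$ be the number of bits
needed to write down the weights, $k$, and~$d$. Bounds are stated for
$k\ge1$; the case $k=0$ takes polynomial time.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
There is an algorithm that decides \prob{} with $n^{\bigoh(k)}$ arithmetic
operations. If the weights are rational, it needs $n^{\bigoh(k)}\poly(L)$ bit
operations and outputs exact new weights whenever the answer is yes. The
hidden constants do not depend on~$d$.
\end{restatable}

Theorem~1 of~\cite{BFGR26} is this statement with an extra factor
$2^{\bigoh(k^2)}$ in both bounds.

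The same paper considers \emph{reweighting into} a class $\Ccal$ of finite
metrics, where the new shortest-path metric is required to lie in~$\Ccal$.
The class has a \emph{local polynomial description} if, for some fixed~$r$,
a metric is in $\Ccal$ exactly when all its nonempty restrictions to at most
$r$ points are, and for each $q\le r$ membership of a $q$-point metric is
expressed by a fixed Boolean combination~$\Phi_q$ of polynomial equations and
inequalities in the distances, with rational coefficients. Tree metrics are
an example. As a by-product, we remove the factor $2^{\bigoh_{\Ccal}(k^2)}$
from \cite[Theorem~3]{BFGR26}.

\begin{restatable}{theorem}{localTheorem}\label{thm:local}
If a fixed class $\Ccal$ has a local polynomial description, then reweighting
into~$\Ccal$ can be decided with $n^{\bigoh_{\Ccal}(k)}$ arithmetic
operations. For rational weights,
$n^{\bigoh_{\Ccal}(k)}L^{\bigoh_{\Ccal}(1)}$ bit operations suffice to decide
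it and to output exact new weights whenever the answer is yes.
\end{restatable}

\subsection{Prior work on reweighting and parametric shortest paths}

\subparagraph{Reweighting and editing.}
The closest work is~\cite{BFGR26}, and we keep its outer frame: guess the
edited edges, make the distances affine in their weights, and pass a
polynomial system in $k$ variables to a general solver. We also keep its way
of expressing the Gram criterion through the signs of the coefficients of a
characteristic polynomial. Such solvers were applied earlier to editing and
completing Euclidean distance matrices~\cite{BFGRS25,FGRS26}. None of our
proofs invokes a result of these three papers.

\subparagraph{Parametric shortest paths.}
Karp and Orlin~\cite{KO81} and Young, Tarjan, and Orlin~\cite{YTO91} study
shortest paths from one source when a single parameter is subtracted from
some of the weights. The number of shortest-path trees is bounded there by
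summing, over all vertices, the number of parameterized edges on the tree
path. Our load vector is an all-pairs, $k$-parameter analogue of this sum.
For shortest-path trees with several parameters, see Joswig and
Schr\"oter~\cite{JS19} and the survey~\cite{NRTW25}. Attaching counters to
the vertices of a graph, as we do, is a standard device for constrained
shortest paths~\cite{Joksch66}.

\subparagraph{Counting by signatures.}
Identifying an object defined by linear inequalities through a short vector
of sums is an old idea, familiar from Chow's parameters of threshold
functions~\cite{Chow61}. Cizma and Linial~\cite{CL25} use signatures in this
spirit to count systems of unique shortest paths.

\subsection{Our methods}

\paragraph*{Guessing loads}
Let $x=(x_1,\dots,x_k)$ be the unknown weights of the edited edges. Choose a
walk for every vertex pair, and let $g_i$ count how often these walks use the
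$i$th edited edge. Their total length is a constant plus $g\cdot x$. Hence
two choices with the same vector~$g$ can be compared \emph{without
knowing~$x$}, and we only need a best choice for each~$g$. Since a choice
minimizes the total length exactly when all its walks are shortest, nothing
is lost. Shortest paths have $g_i\le\binom n2$, so at most $n^{2k}$
candidates remain.

This observation replaces the main construction of~\cite{BFGR26}. There,
each distance is written as a minimum of $2^k$ affine functions by trying all
orders and orientations of the edited edges, the realizable sign conditions
of up to $4^kn^2$ differences are enumerated, and a region with up to
$k+2^k\binom n2$ constraints is built for each of them.

\paragraph*{Testing a candidate}
We need no such regions. A matrix of walk lengths that is Euclidean obeys the
triangle inequality, so one inequality per edge forces it to be the
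shortest-path metric. The remaining conditions are read off a single
determinant. We compute it by interpolation, which makes Newton's identities
and the accompanying analysis of coefficient growth in~\cite{BFGR26}
unnecessary.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected. We put $m=|E|$, $N=\binom n2$, and
$[q]=\{1,\dots,q\}$. We assume $n\ge2$ and $1\le k\le m$. Indeed, a budget
above $m$ can be lowered to~$m$, and if $n=1$ or $k=0$ there is just one
metric, which is tested directly.

\subparagraph{Computational models.}
An arithmetic operation is an exact addition, subtraction, multiplication,
division, or comparison of reals. To treat both models at once, we say that
a computation takes \emph{time $n^{\bigoh(k)}$} if it uses $n^{\bigoh(k)}$
arithmetic operations and, on rational input, $n^{\bigoh(k)}\poly(L)$ bit
operations. The degree of $\poly$ is always an absolute constant. Gaussian
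elimination computes determinants and solves nonsingular linear systems with
polynomially many operations in either model~\cite{Edmonds67}.

\subparagraph{Gram matrices and polynomial systems.}
We use two classical results, both of which are also used in~\cite{BFGR26}.
A matrix $D\in\Rbb^{V\times V}$ \emph{embeds in $\Rbb^d$} if there are points
$p_v\in\Rbb^d$ with $D_{uv}=\|p_u-p_v\|_2$ for all $u,v\in V$. Fix a vertex
$o\in V$. The \emph{Gram matrix} of~$D$ is the $n\times n$ matrix with entries
$B_{uv}=\frac12(D_{uo}^2+D_{vo}^2-D_{uv}^2)$.

\begin{proposition}[\cite{Schoenberg35,YH38}]\label{prop:gram}
A symmetric nonnegative matrix with zero diagonal embeds in $\Rbb^d$ if and
only if its Gram matrix is positive semidefinite of rank at most~$d$.
\end{proposition}

\begin{proposition}[{\cite[Chapter~13]{BPR06}}]\label{prop:solver}
Let $s,\Delta\ge2$. Let $\Psi$ be a Boolean combination, with at most $s$
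atoms and connectives, of polynomial equations and strict or weak
inequalities of degree at most~$\Delta$ in $k$ variables. Whether $\Psi$ has
a solution in $\Rbb^k$ can be decided with $(s\Delta)^{\bigoh(k)}$ arithmetic
operations. If the coefficients are rationals of at most $\tau$ bits, then
$(s\Delta)^{\bigoh(k)}\poly(\tau)$ bit operations suffice to decide this and
to output an exact real algebraic solution if there is one.
\end{proposition}

The bit bound is usually stated for integer coefficients. Clearing the
denominators of each polynomial multiplies $\tau$ by $\bigoh((\Delta+1)^k)$,
which the bound absorbs.

\section{Shortest paths from the loads of the edited edges}\label{sec:loads}

Throughout this section, $F=\{e_1,\dots,e_k\}\subseteq E$ is fixed. For
$x\in\Rbb_{>0}^k$, let $w_x$ agree with $w$ outside~$F$ and satisfy
$w_x(e_i)=x_i$. We write $\dist_x$ for the matrix of shortest-path distances
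under~$w_x$.

List the pairs of distinct vertices as $\{u_1,v_1\},\dots,\{u_N,v_N\}$. A
\emph{routing} is a tuple $R=(W_1,\dots,W_N)$ in which $W_j$ is a walk from
$u_j$ to~$v_j$. Let $D^R(x)$ be the symmetric matrix with zero diagonal whose
$(u_j,v_j)$ entry is the length of $W_j$ under~$w_x$. Its entries are affine
functions of~$x$.

The vector $\load(R)\in\mathbb Z^k$ has as its $i$th entry the total number
of times the walks of $R$ traverse~$e_i$. The number $\cost(R)$ is the total
weight of their steps along edges outside~$F$. Neither depends on~$x$, and
\begin{equation}\label{eq:total}
  \sum_{j=1}^N D^R_{u_jv_j}(x)=\cost(R)+\load(R)\cdot x .
\end{equation}

\begin{lemma}\label{lem:list}
In time $n^{\bigoh(k)}$ one can list at most $(N+1)^k$ routings, together
with their affine matrices, such that for every $x\in\Rbb_{>0}^k$ some listed
routing $R$ satisfies $D^R(x)=\dist_x$.
\end{lemma}

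\begin{proof}
Let $\Gamma=\{0,\dots,N\}^k$. For each $g\in\Gamma$ that is the load of some
routing, we list one routing of minimum cost among those with load~$g$.

Given $x$, let $S$ be a routing that consists of shortest paths under~$w_x$.
A path uses each edge at most once, so $\load(S)\in\Gamma$. The listed
routing $R$ with the same load has $\cost(R)\le\cost(S)$.
By~\eqref{eq:total}, the total length of $R$ is at most that of~$S$. But no
walk of~$R$ is shorter than the corresponding path of~$S$. Hence their
lengths agree for every pair, that is, $D^R(x)=\dist_x$.

To compute the list, we trace the walks one after another and keep count of
the load. Form a digraph on $[N]\times V\times\Gamma$ that contains each of
the following arcs whenever both its ends lie in this set. Edges $ab$ are
taken in both directions, and $\mathbf 1_i$ is the $i$th unit vector.
\[
\begin{array}{lll}
 (j,a,g)\to(j,b,g)             & \text{of length } w(ab), & \text{for } ab\in E\setminus F;\\[2pt]
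 (j,a,g)\to(j,b,g+\mathbf 1_i) & \text{of length } 0,     & \text{for } ab=e_i;\\[2pt]
 (j,v_j,g)\to(j+1,u_{j+1},g)   & \text{of length } 0,     & \text{for } j<N.
\end{array}
\]
A directed walk from $(1,u_1,0)$ to $(N,v_N,g)$ spells out a routing of
load~$g$, and its length is the cost of that routing. Every routing of load
$g\in\Gamma$ arises in this way, since its partial loads stay in~$\Gamma$.
So one run of Dijkstra's algorithm from $(1,u_1,0)$ finds the whole list.
The digraph has $Nn(N+1)^k=n^{\bigoh(k)}$ nodes. Every length computed is a
sum of $n^{\bigoh(k)}$ input weights. On rational input it therefore has
$\bigoh(L+k\log n)$ bits when written over the product of the input
denominators.
\end{proof}

\subparagraph{An example.}
Take a triangle with $w(ab)=1$, $w(bc)=3$, and weight $x$ on~$ac$. The
cheapest routings of loads $0,1,2,3$ have total lengths $8$, $4+x$, $2+2x$,
and $4+3x$. The first consists of shortest paths for $x\ge4$, the second for
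$2\le x\le4$, and the third for $x\le2$. The fourth never does.

\medskip
The next lemma tells us for which $x$ a given routing is right.

\begin{lemma}\label{lem:check}
Let $R$ be a routing and $x\in\Rbb_{>0}^k$. Then $D^R(x)=\dist_x$ if and only
if $D^R(x)$ obeys the triangle inequality and
\begin{equation}\label{eq:edges}
  D^R_{ab}(x)\le w_x(ab)\qquad\text{for all } ab\in E .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\dist_x$ has both properties. Conversely, applying the triangle
inequality and~\eqref{eq:edges} along a shortest path from $u$ to $v$ gives
$D^R_{uv}(x)\le\dist_x(u,v)$. The reverse inequality holds because
$D^R_{uv}(x)$ is the length of a walk between $u$ and~$v$.
\end{proof}

\section{Euclidean reweighting with one polynomial system per routing}
\label{sec:euclid}

It remains to express embeddability by polynomials in~$x$. As
in~\cite{BFGR26}, we use a standard fact from linear algebra, whose proof we
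include.

\begin{lemma}\label{lem:signs}
Let $B$ be a real symmetric $n\times n$ matrix, and write
$\det(tI+B)=\sum_{h=0}^n f_ht^h$. Then $B$ is positive semidefinite of rank
at most $d$ if and only if
\begin{equation}\label{eq:signs}
  f_h\ge0\quad\text{for } 0\le h\le n
  \qquad\text{and}\qquad
  f_h=0\quad\text{for } 0\le h<n-d .
\end{equation}
\end{lemma}

\begin{proof}
The polynomial equals $\prod_i(t+\lambda_i)$, where
$\lambda_1,\dots,\lambda_n\in\Rbb$ are the eigenvalues of~$B$. If all
$\lambda_i$ are nonnegative, so are all~$f_h$. If all $f_h$ are nonnegative,
this monic polynomial has no positive root, so no $\lambda_i$ is negative.
Finally, the rank of $B$ is $n$ minus the multiplicity of the root~$0$.
\end{proof}

\mainTheorem*

\begin{proof}
Go through all sets $F$ of exactly $k$ edges and all routings $R$ that
\Cref{lem:list} lists for~$F$. For each choice, let $B(x)$ be the Gram matrix
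of $D^R(x)$, and compute the polynomial
\[
  f(t,x)=\det\bigl(tI+B(x)\bigr)=\sum_{h=0}^n f_h(x)\,t^h .
\]
Use \Cref{prop:solver} to decide whether some $x\in\Rbb^k_{>0}$ satisfies
\eqref{eq:edges} and~\eqref{eq:signs}, with $f_h=f_h(x)$. If so, answer yes
and, on rational input, output $F$ and the solution~$x$. If no choice
succeeds, answer no.

\emph{Correctness.} For positive $x$ the matrix $D^R(x)$ is nonnegative, so
by \Cref{prop:gram} and \Cref{lem:signs}, condition~\eqref{eq:signs} says
exactly that $D^R(x)$ embeds in~$\Rbb^d$. Suppose that $x$ solves one of the
systems. Then $D^R(x)$ embeds, hence obeys the triangle inequality, and hence
equals $\dist_x$ by \Cref{lem:check}. Thus $w_x$ is a valid reweighting.
Conversely, every valid reweighting is $w_x$ for some $F$ of size exactly~$k$
and some positive~$x$, because edges of $F$ are allowed to retain their
weights. By \Cref{lem:list}, some listed $R$ has $D^R(x)=\dist_x$. This
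matrix embeds in $\Rbb^d$ and satisfies~\eqref{eq:edges}, so $x$ solves the
system for $F$ and~$R$.

\emph{Running time.} There are at most $m^k(N+1)^k\le n^{4k}$ choices of $F$
and~$R$. The entries of $tI+B(x)$ have degree at most~$2$, so $f$ has degree
at most~$2n$. Evaluate $f$ on the grid $\{0,\dots,2n\}^{k+1}$; each value is
a numerical $n\times n$ determinant. A polynomial of degree at most $2n$ in
each variable is determined by its values on this grid, so the coefficients
of $f$ solve a nonsingular linear system of order $(2n+1)^{k+1}$. Its matrix
consists of the values of monomials at grid points, which are integers of
$\bigoh(kn\log n)$ bits. Gaussian elimination thus yields $f$ in time
$n^{\bigoh(k)}$. In particular, on rational input the coefficients have
$n^{\bigoh(k)}\poly(L)$ bits. The resulting system has $k$ variables and
$\bigoh(n^2)$ constraints of degree at most~$2n$, so \Cref{prop:solver}
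solves it in time $n^{\bigoh(k)}$.
\end{proof}

\section{Reweighting into classes with local tests}\label{sec:local}

\Cref{sec:loads} makes no reference to Euclidean space, so only
condition~\eqref{eq:signs} has to be exchanged.

\localTheorem*

\begin{proof}
Run the algorithm of \Cref{thm:main}, replacing \eqref{eq:signs} by the
triangle inequalities for $D^R(x)$ and the formulas $\Phi_{|U|}$ applied to
the restriction of $D^R(x)$ to~$U$, for all $U\subseteq V$ with
$1\le|U|\le r$. By \Cref{lem:check}, a positive $x$ solves this system if and
only if $D^R(x)=\dist_x$ and $\dist_x\in\Ccal$. Correctness then follows from
\Cref{lem:list} as before.

Each system has $\bigoh_{\Ccal}(n^3+n^r)$ atoms and connectives. Its
polynomials are obtained by substituting affine functions of $k\le n^2$
variables into fixed polynomials. They have degree $\bigoh_{\Ccal}(1)$ and
can be expanded with $n^{\bigoh_{\Ccal}(1)}$ arithmetic operations, or
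$(nL)^{\bigoh_{\Ccal}(1)}$ bit operations. Applying \Cref{prop:solver} to the
at most $n^{4k}$ systems gives both bounds.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Although editing $k$ edges may change quadratically many distances, $k$
integers below $n^2$ suffice to recover formulas for all of them. For the
Euclidean problem, the resulting exponent is best possible up to a constant
factor under the Exponential Time Hypothesis: the reduction in~\cite{BFGR26}
turns \textsc{Multicolored Independent Set} with $\ell$ colors into an
instance with $k=3\ell$, and the hypothesis excludes running time
$\varphi(\ell)n^{o(\ell)}$ for that problem for every
computable~$\varphi$~\cite{Cygan15}. We have not tried to optimize the
constant in the exponent.

\begin{thebibliography}{99}

\bibitem{BPR06}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

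\bibitem{BFGR26}
M.~Bentert, F.~V. Fomin, P.~A. Golovach, and M.~S. Ramanujan.
How to make shortest-path metrics Euclidean by reweighting a few edges.
arXiv:2611.37591, 2026.

\bibitem{BFGRS25}
M.~Bentert, F.~V. Fomin, P.~A. Golovach, M.~S. Ramanujan, and S.~Saurabh.
When distances lie: Euclidean embeddings in the presence of outliers and
distance violations. arXiv:2503.19093, 2025.

\bibitem{Chow61}
C.~K. Chow. On the characterization of threshold functions.
In \emph{Symposium on Switching Circuit Theory and Logical Design},
pages 34--38, 1961.

\bibitem{CL25}
D.~Cizma and N.~Linial. On the number of path systems.
arXiv:2508.21379, 2025.

\bibitem{Cygan15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Edmonds67}
J.~Edmonds. Systems of distinct representatives and linear algebra.
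\emph{Journal of Research of the National Bureau of Standards},
71B:241--245, 1967.

\bibitem{FGRS26}
F.~V. Fomin, P.~A. Golovach, M.~S. Ramanujan, and S.~Saurabh.
Algorithms for Euclidean distance matrix completion: Exploiting proximity to
triviality. arXiv:2603.19447, 2026.

\bibitem{Joksch66}
H.~C. Joksch. The shortest route problem with constraints.
\emph{Journal of Mathematical Analysis and Applications}, 14:191--197, 1966.

\bibitem{JS19}
M.~Joswig and B.~Schr\"oter. Parametric shortest-path algorithms via tropical
geometry. arXiv:1904.01082, 2019.

\bibitem{KO81}
R.~M. Karp and J.~B. Orlin. Parametric shortest path algorithms with an
application to cyclic staffing. \emph{Discrete Applied Mathematics},
3:37--45, 1981.

\bibitem{NRTW25}
L.~Nemesch, S.~Ruzika, C.~Thielen, and A.~Wittmann. A survey of exact and
approximation algorithms for linear-parametric optimization problems.
arXiv:2501.11544, 2025.

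\bibitem{Schoenberg35}
I.~J. Schoenberg. Remarks to Maurice Fr\'echet's article ``Sur la
d\'efinition axiomatique d'une classe d'espace distanci\'es vectoriellement
applicable sur l'espace de Hilbert''. \emph{Annals of Mathematics},
36:724--732, 1935.

\bibitem{YH38}
G.~Young and A.~S. Householder. Discussion of a set of points in terms of
their mutual distances. \emph{Psychometrika}, 3:19--22, 1938.

\bibitem{YTO91}
N.~E. Young, R.~E. Tarjan, and J.~B. Orlin. Faster parametric shortest path
and minimum-balance algorithms. \emph{Networks}, 21(2):205--221, 1991.

\end{thebibliography}

\end{document}
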